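\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\F}{\mathsf F}
\newcommand{\cL}{\mathcal L_p}
\newcommand{\cT}{\mathcal T_p}
\newcommand{\Lp}{\mathcal L_p^+}
\newcommand{\Tp}{\mathcal T_p^+}
\renewcommand{\arraystretch}{1.25}

\title[Łukasiewicz Walks and Tandem Walks by Insertions]
{Łukasiewicz Walks and Generalized Tandem Walks\\ Grow by the Same Insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Chyzak and Yeats:
for each $p\geq1$, their map $\Phi_p$ is a bijection
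from $p$-Łukasiewicz walks to $p$-tandem walks in the quarter plane
that preserves the length and the number of down steps.
The original proof studies the invariants of a pushdown transducer,
and the other known bijection goes through oriented planar maps.
We let both kinds of walks start at any height
and observe that they then grow by the same rule for inserting a factor.
One induction gives a bijection,
and a brief verification shows that it is~$\Phi_p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $p\geq1$.
A \emph{$p$-tandem walk} starts at the origin of~$\bZ^2$,
never leaves the quarter plane~$\bN^2$,
and takes its steps in
\[ S_p=\{(1,-1)\}\cup\{(-m,p-m) : 0\leq m\leq p\}. \]
A \emph{$p$-Łukasiewicz walk} goes from height~$0$ to height~$0$
by steps in $\Sigma_p=\{-1,0,\dots,p\}$
and never reaches a negative height.
For $p=1$, the former encode standard Young tableaux with at most three rows
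and the latter are Motzkin walks.
Regev~\cite{Regev} showed that these two classes are equinumerous,
and many bijections have been found since, for instance in
\cite{GB,Eu,EFHH,Yeats,CEM,MV}.

For general~$p$, we know of two bijective proofs.
Chyzak and Yeats~\cite{CY}, extending work of Bostan, Chyzak, and Mahboubi on $p=1$,
define maps $\Phi_p$ and~$\Psi_p$
by running a transducer with a stack and a counter forwards and backwards.
Their principal result \cite[Theorem~6]{CY} is that these maps
are inverse bijections between the two classes
and preserve the length and the number of down steps.
Bousquet-Mélou, Fusy, and Raschel~\cite{BMFR} obtain a different bijection.
They turn walks into marked bipolar orientations of planar maps,
by a bijection of Kenyon, Miller, Sheffield, and Wilson~\cite{KMSW},
and reflect these in a mirror.

The present work gives a simpler proof of the theorem of Chyzak and Yeats.
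Once walks may start at any height,
each of them has a distinguished factor whose deletion leaves a shorter walk.
In a tandem walk, this factor ends at the first step other than $(1,-1)$.
In a Łukasiewicz walk, it is found by scanning for one of $p+1$ patterns.
We show that the ways to undo the deletion are the same on both sides,
and this gives a bijection (Theorem~\ref{thm:Theta})
without automata or planar maps.
The transducer appears only afterwards,
when we check that our bijection is~$\Phi_p$
and so obtain the theorem in its original form (Theorem~\ref{thm:CY}).

The method, an isomorphism of generating trees, is classical~\cite{CGHK,West}.
Other starting points were already used in~\cite{BMFR}
and, for $p=1$, in the inductive proof of
Courtiel, Elvey Price, and Marcovici~\cite{CEM}.
Eu's bijection for $p=1$~\cite{Eu} also removes steps repeatedly,
though not always adjacent ones.
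Finally, the minimum in our rule~\eqref{eq:ell} is implicit
in the backward transitions of~\cite{CY},
from which we derived the construction.
What we believe to be new is the description by insertions
and the proof that it allows.

\subsection{Setup. Notation}

We view walks as words.
We write $\D$ for the down step of either alphabet,
that is, for $-1\in\Sigma_p$ and for $(1,-1)\in S_p$,
and we put $\F_m=(-m,p-m)$.
The symbol~$\ell$ always denotes a letter in $\{0,\dots,p\}$.
The empty word is~$\epsilon$, the length of~$w$ is~$|w|$,
and its number of letters~$\D$ is~$|w|_\D$.
The classes of $p$-Łukasiewicz and $p$-tandem walks
are $\cL\subset\Sigma_p^\ast$ and $\cT\subset S_p^\ast$.

We call \emph{full} the $p+1$ words
\[ \ell\,\D^{p-\ell},\qquad 0\leq\ell\leq p, \]
and we call a word on~$\Sigma_p$ \emph{irreducible} if none of its factors is full.

\subsection{Outline of the paper. Contributions}

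Section~\ref{sec:insertions} constructs the bijection and proves its properties.
Section~\ref{sec:automata} recalls the definitions of $\Phi_p$ and~$\Psi_p$
and identifies them with the bijection and its inverse.
Neither section uses any result from the literature.
Section~\ref{sec:discussion} compares the proofs
and records two by-products.

\subsection{Worked example}

Informally, the bijection is computed as follows.
Take a word on~$\Sigma_p$ with sum~$-h$.
Read it until a full factor is completed or $h+1$ letters have been read.
What has been read ends with some $\ell\,\D^m$, preceded by $j$~letters.
Delete this $\ell\,\D^m$, record $(j,m)$,
and start again with the shorter word, until only letters~$\D$ remain.
Then go through the records in reverse order,
each time inserting $\D^m\F_m$ after the first $j$~letters.

Figure~\ref{fig:example} shows a run for $p=2$,
where the full words are $2$, $1\D$, and~$0\D\D$.
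In its third row, the reading stops because of the bound $h+1$.
The intermediate words do not start at height~$0$,
which is why we work with larger classes.

\begin{figure}[ht]
\[
\begin{array}{l|cc|c|l}
\text{word on }\Sigma_2 & h & c & (j,m) & \text{word on }S_2\\ \hline
\underline{2}\,0\,1\,\D\,\D\,1\,\D\,\D & 0&0&(0,0)&
  \underline{\F_0}\,\D\,\D\,\F_1\,\D\,\F_0\,\F_2\,\D\\
0\,\underline{1\,\D}\,\D\,1\,\D\,\D & 2&2&(1,1)&
  \D\,\underline{\D\,\F_1}\,\D\,\F_0\,\F_2\,\D\\
0\,\D\,\underline{1}\,\D\,\D & 2&2&(2,0)&
  \D\,\D\,\underline{\F_0}\,\F_2\,\D\\
\underline{0\,\D\,\D}\,\D & 3&2&(0,2)&
  \underline{\D\,\D\,\F_2}\,\D\\
\D & 1&1& & \D
\end{array}
\]
\caption{\label{fig:example}
A $2$-Łukasiewicz walk (top left) and its $2$-tandem walk (top right).
Deleting the underlined factors leads from each row to the next.
The two words in a row have the same label $(h,c)$,
as defined in Section~\ref{sec:parameters}.}
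\end{figure}

\section{$p$-Tandem walks via insertions}\label{sec:insertions}

\subsection{Two larger classes and their parameters}\label{sec:parameters}

We enlarge both classes and give each word a \emph{label} $(h,c)$
with $0\leq c\leq h$.

For $w\in\Sigma_p^\ast$, let $h(w)$ be minus the sum of its letters.
We draw $w$ from height~$h(w)$, so that it ends at height~$0$.
Let $\Lp$ be the class of words whose walk then never goes below~$0$.
For $w\in\Lp$, let $c(w)$ be the length of the longest irreducible prefix of~$w$
that has at most $h(w)$ letters.

For $\bar w\in S_p^\ast$, let $h(\bar w)$ be the least $h\geq0$
such that the walk~$\bar w$ drawn from $(0,h)$ keeps a nonnegative ordinate.
For any word~$\gamma$ on~$S_p$, this definition gives
\begin{equation}\label{eq:h}
h(\D\gamma)=h(\gamma)+1,\qquad
h(\F_m\gamma)=h(\gamma)-\min\bigl(p-m,\,h(\gamma)\bigr).
\end{equation}
Let $\Tp$ be the class of words whose walk also keeps a nonnegative abscissa.
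For $\bar w\in\Tp$, let $c(\bar w)$ be the number of letters~$\D$
with which $\bar w$ begins.

The original classes $\cL$ and~$\cT$ consist of the words with $h=0$
in $\Lp$ and~$\Tp$.
For each $h\geq0$, the word $\D^h$ lies in both larger classes,
with label $(h,h)$ in both.

\subsection{Insertions, and the variations of the parameters}

Take a word of either class, with label $(h,c)$.
Given $0\leq j\leq c$ and $0\leq m\leq p$, put
\begin{equation}\label{eq:ell}
\ell=\min(p-m,\,h-j).
\end{equation}
The \emph{$(j,m)$-child} of the word is obtained
by inserting, after its first $j$~letters,
\[ \ell\,\D^m\ \text{ for the class }\Lp,
   \qquad\qquad \D^m\F_m\ \text{ for the class }\Tp. \]
The next lemma says that, on the Łukasiewicz side,
the parameter~$c$ of a child locates the inserted factor.

\begin{lemma}\label{lem:factor}
Let $w=\alpha\,\ell\,\D^m\beta$ and $w'=\alpha\beta$ be words on~$\Sigma_p$,
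with $m\geq0$. Put
\[ j=|\alpha|,\qquad v=h(w)-j-m=h(w')-j-\ell. \]
The following are equivalent:
\begin{enumerate}
\item[(i)] $w\in\Lp$ and $c(w)=j+m$;
\item[(ii)] $\beta\in\Lp$, the word $\alpha$ is irreducible, and $\min(p-\ell-m,\,v)=0$;
\item[(iii)] $w'\in\Lp$ and $w$ is its $(j,m)$-child, that is,
  $j\leq c(w')$ and $\ell=\min(p-m,\,h(w')-j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition implies $v\geq0$, so we assume this.
Then $w$ starts at height at least $j+m$
and has at most $j+m$ down steps before~$\beta$,
while $w'$ starts at height at least~$j$
and has at most $j$ down steps before~$\beta$.
Neither walk can go below~$0$ before~$\beta$.
Hence the three conditions of membership in~$\Lp$ are equivalent,
and we assume that they hold.

The equality $c(w)=j+m$ says
that the first $j+m$ letters of~$w$ form an irreducible word,
and that $v=0$ or the next letter completes a full factor.
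A full factor of $\alpha\,\ell\,\D^m$ lies in~$\alpha$ or begins at~$\ell$,
since all its letters but the first are~$\D$.
So the equality says that $\alpha$ is irreducible and $\ell+m\leq p$,
and that $v=0$ or $\ell+m=p$.
Thus (i) is equivalent to~(ii).

As $j\leq h(w')$, the inequality $j\leq c(w')$ says that $\alpha$ is irreducible.
Moreover, $\min(p-m,\,h(w')-j)-\ell=\min(p-\ell-m,\,v)$.
Thus (iii) is equivalent to~(ii).
\end{proof}

\begin{proposition}\label{prop:rule}
The following hold in each of the classes $\Lp$ and~$\Tp$.
\begin{enumerate}
\item[(a)] The $(j,m)$-child of a word with label $(h,c)$ is in the class
  and has label $(h-\ell+m,\ j+m)$, with $\ell$ as in~\eqref{eq:ell}.
\item[(b)] A word of the class that is not a power of\/~$\D$
  is the $(j,m)$-child of a word of the class
  for exactly one choice of that word and of $(j,m)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for $\Lp$]
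Point (a) follows from the implication (iii)$\Rightarrow$(i) of Lemma~\ref{lem:factor}.
By the same lemma, (b) asks that the prefix of length $c(w)+1$
of the given word~$w$ can be written as $\alpha\,\ell\,\D^m$ in exactly one way.
This prefix exists, because $c(w)\leq h(w)\leq|w|_\D<|w|$.
If it were a power of~$\D$, it would be irreducible
and would have at most $h(w)$ letters, as $w\in\Lp$,
contradicting the maximality of~$c(w)$.
So it has a last letter different from~$\D$,
which determines the factorization.
\end{proof}

\begin{proof}[Proof for $\Tp$]
The words $\D^j$ and $\D^{j+m}\F_m$ both keep a nonnegative abscissa
and end at abscissa~$j$.
So $\D^j\gamma$ is in~$\Tp$ if and only if $\D^{j+m}\F_m\gamma$ is.
In that case, the second word is the $(j,m)$-child of the first, and has $c=j+m$.
If $h(\D^j\gamma)=h$, then \eqref{eq:h} gives $h(\gamma)=h-j$
and $h(\D^{j+m}\F_m\gamma)=j+m+(h-j)-\ell$.
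This proves~(a).
For~(b), if the first letter different from~$\D$ in a word of~$\Tp$ is~$\F_m$,
then at least $m$ letters precede it.
So the word is $\D^{j+m}\F_m\gamma$ for exactly one triple $(j,m,\gamma)$ with $j\geq0$.
\end{proof}

\subsection{The bijection and its properties}

\begin{theorem}\label{thm:Theta}
There is a label-preserving bijection $\Theta:\Lp\to\Tp$
that fixes every~$\D^h$
and sends the $(j,m)$-child of~$w$ to the $(j,m)$-child of~$\Theta(w)$.
It preserves the length and the number of letters~$\D$,
and it restricts to a bijection from $\cL$ to~$\cT$.
\end{theorem}

\begin{proof}
We build $\Theta$ by induction on the number~$N$ of letters different from~$\D$,
starting from the identity for $N=0$.
Suppose that $\Theta$ is a label-preserving bijection
on the words with $N$ such letters.
Then the children of $w$ and of~$\Theta(w)$ are indexed by the same pairs $(j,m)$,
and corresponding children have the same label by Proposition~\ref{prop:rule}(a).
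By Proposition~\ref{prop:rule}(b), as $w$ varies,
these children list the words of each class with $N+1$ such letters,
without repetition.
This extends~$\Theta$.
On both sides, an insertion adds $m$ letters~$\D$ and one other letter,
so both counts are preserved.
The last assertion is the case $h=0$.
\end{proof}

\section{Alternate interpretation via automata}\label{sec:automata}

\subsection{The maps of Chyzak and Yeats}

We recall the definitions from \cite[Section~3.1]{CY}.
A \emph{counter} is a pair $(H,v)$, where $v\in\bN$
and $H$ is a word on the symbols $a_{\ell,m}$ with $\ell,m\geq0$ and $\ell+m\leq p-1$.
To compute $\Phi_p(w)$, one starts from the counter $(\epsilon,0)$
and reads $w$ from left to right,
each time applying the transition of Figure~\ref{fig:transitions}
that fits the letter read and the current counter.
Exactly one transition fits, except that reading~$\D$ at $(\epsilon,0)$ is an error.
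The letters written form~$\Phi_p(w)$.

\begin{figure}[ht]
\[
\begin{array}{c|c|c|c|c|c}
 & \text{read} & \text{old counter} & \text{new counter} & \text{written} & \text{condition}\\ \hline
\text{(T1)} & p    & (H,\,v)             & (H,\,v+p)            & \F_0     & \\
\text{(T2)} & \ell & (H,\,0)             & (H,\,\ell)           & \F_0     & \ell<p\\
\text{(T3)} & \D   & (Ha_{\ell,m},\,0)   & (H,\,\ell)           & \F_{m+1} & \\
\text{(T4)} & \D   & (Ha_{\ell,m},\,v+1) & (H,\,v+1+\ell)       & \F_{m+1} & \ell+m=p-1\\
\text{(T5)} & \ell & (H,\,v+1)           & (Ha_{\ell,0},\,v)    & \D       & \ell<p\\
\text{(T6)} & \D   & (Ha_{\ell,m},\,v+1) & (Ha_{\ell,m+1},\,v)  & \D       & \ell+m<p-1\\
\text{(T7)} & \D   & (\epsilon,\,v+1)    & (\epsilon,\,v)       & \D       &
\end{array}
\]
\caption{\label{fig:transitions}The transitions of~\cite{CY}, with their original names.}
\end{figure}

To compute $\Psi_p(\bar w)$, one starts from $(\epsilon,0)$,
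reads $\bar w$ from right to left, and applies the transitions backwards.
This is unambiguous, since the letter written and the new counter $(H,v)$
determine the transition with its letter read and its old counter.
Indeed, $\F_0$ comes from (T2) if $v<p$ and from (T1) otherwise;
$\F_{m+1}$ comes from (T3) if $v<p-m$ and from (T4) otherwise;
and $\D$ comes from (T7) if $H$ is empty,
from (T5) if $H$ ends with some~$a_{\ell,0}$, and from (T6) otherwise.

Chyzak and Yeats also consider the parameter $k(w)=p\,(|w|-|w|_\D)-2|w|_\D$,
and the parameter $\bar k(\bar w)$,
which is the final ordinate of~$\bar w$ minus its final abscissa.

\subsection{Equivalence between the insertion and transducer processes}

\begin{proposition}\label{prop:run}
Let $w\in\Lp$.
Started from the counter $(\epsilon,h(w))$,
the transducer reads $w$ without error, writes~$\Theta(w)$,
and ends at $(\epsilon,0)$.
\end{proposition}

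\begin{proof}
The irreducible words are the words
$\alpha=\D^i\,\ell_1\D^{m_1}\cdots\ell_s\D^{m_s}$
with $\ell_r+m_r\leq p-1$ for all~$r$.
For such a word, put $[\alpha]=a_{\ell_1,m_1}\cdots a_{\ell_s,m_s}$.
Transitions (T5)--(T7) say that, if $\mu$ is a letter and $\alpha\mu$ is irreducible,
then reading~$\mu$ writes~$\D$ and takes $([\alpha],v+1)$ to $([\alpha\mu],v)$.
Therefore:
\begin{itemize}
\item[$(\ast)$] reading an irreducible word~$\alpha$ of length $j\leq h$
from $(\epsilon,h)$ writes~$\D^j$ and leads to $([\alpha],h-j)$.
\end{itemize}
This settles the case $w=\D^h$.

Otherwise, $w=\alpha\,\ell\,\D^m\beta$ is the $(j,m)$-child of $w'=\alpha\beta$,
and we argue by induction on the length.
Let $v$ be as in Lemma~\ref{lem:factor}.
By~$(\ast)$, the first $c(w)=j+m$ letters of~$w$ write $\D^{j+m}$.
They lead to $([\alpha],v)$ if $m=0$,
and to $([\alpha]a_{\ell,m-1},v)$ if $m>0$.
Since $\ell+m=p$ or $v=0$ by condition~(ii),
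the next letter triggers one of (T1)--(T4),
which writes~$\F_m$ and leads to $([\alpha],v+\ell)$.

Now $v+\ell=h(w')-j$.
So, by~$(\ast)$, the run on~$w'$ reaches this same counter
after reading~$\alpha$ and writing~$\D^j$.
Both runs go on to read~$\beta$,
hence they write the same word~$\gamma$ and end at the same counter.
By induction, that counter is $(\epsilon,0)$ and $\Theta(w')=\D^j\gamma$.
The run on~$w$ has written $\D^{j+m}\F_m\gamma$,
the $(j,m)$-child of~$\Theta(w')$, which is~$\Theta(w)$.
\end{proof}

\begin{theorem}[{Chyzak and Yeats \cite[Theorem~6]{CY}}]\label{thm:CY}
For every $p\geq1$, the maps $\Phi_p:\cL\to\cT$ and $\Psi_p:\cT\to\cL$
are well defined and inverse to each other.
If $\bar w=\Phi_p(w)$, then
$|\bar w|=|w|$, $|\bar w|_\D=|w|_\D$, and $\bar k(\bar w)=k(w)$.
\end{theorem}

\begin{proof}
For $w\in\cL$ we have $h(w)=0$,
so $\Phi_p(w)=\Theta(w)$ by Proposition~\ref{prop:run}.
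The run ends at $(\epsilon,0)$, where the backward process begins,
so the latter retraces it and $\Psi_p(\Theta(w))=w$.
Theorem~\ref{thm:Theta} now gives all the assertions but the last.
The last follows from the two before it,
since each $\F_m$ contributes~$p$ to~$\bar k$ and each $\D$ contributes~$-2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to the approaches by transducers and by planar maps}

The proof in~\cite{CY} tabulates the variations of eleven parameters
across the seven transitions.
It then shows separately that each of $\Phi_p$ and~$\Psi_p$
has its image in the right class and ends with an empty counter.
For~$\Psi_p$, this requires locating, for each coordinate,
the last change of an auxiliary monotone parameter.
None of these arguments is needed here.
Both directions come from the equivalence in Lemma~\ref{lem:factor},
and children belong to the right class
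because they start high enough to absorb their first down steps.
The transducer retains the advantage of computing the bijection in one pass.

The proof in~\cite{BMFR} is short
once the bijection of~\cite{KMSW} and its effect on boundary lengths are established,
but it depends on both, and it does not concern the map~$\Phi_p$.
It also yields a finer symmetry between the distances
from the endpoints of a walk to its extreme coordinates,
which we do not recover.

\subsection{Steps of several lengths}

The bijection of~\cite{BMFR} allows all values of~$p$ within one walk,
and so does~$\Theta$.
Give each letter different from~$\D$ its own level $r\geq0$.
The letters become pairs $(\ell,r)$ of value~$\ell$, with $0\leq\ell\leq r$, on one side,
and steps $(-m,r-m)$, with $0\leq m\leq r$, on the other.
Call $(\ell,r)\,\D^{r-\ell}$ full, and index children by triples $(j,m,r)$.
The proofs in Section~\ref{sec:insertions} use $p$
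only as the level of the letter being inserted or deleted,
so they hold with $r$ in its place.
The resulting bijection preserves the number of letters of each level.

\subsection{Other starting points}

The labels also give the number of quarter-plane walks from any starting point.
This series was first computed in \cite[Theorem~3.4]{BMFR}.
The device of prepending a fixed prefix is used for $p=1$ in~\cite{Eu}.

\begin{proposition}
Let $L(t)$ be the generating series of~$\cL$ by length, and put $W=tL$.
The walks with steps in~$S_p$ that start at $(x,y)\in\bN^2$ and stay in~$\bN^2$
have generating series
\[
L\cdot\sum_{i=0}^{y}W^i\cdot
[s^x]\,\frac{1}{(1-s)\bigl(1-\sum_{\ell+m\leq p-1}s^{m+1}W^{\ell+1}\bigr)}.
\]
\end{proposition}

\begin{proof}
Prepending $\D^x$ identifies these walks
with the words of~$\Tp$ whose label satisfies $x\leq c$ and $h\leq x+y$.
By Theorem~\ref{thm:Theta}, they correspond to the words $\alpha\beta$
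in which $\alpha$ is irreducible of length~$x$, $\beta\in\Lp$,
and $h(\alpha\beta)=x+i$ for some $0\leq i\leq y$.
The length of the walk is~$|\beta|$.
Given $\alpha$ and~$i$, we have $h(\beta)=i+|\alpha|-h(\alpha)\geq0$,
and cutting $\beta$ at its first passage through each lower height
shows that such words are counted by $LW^{h(\beta)}$.
Finally, the fraction in the statement is the sum of
$s^{|\alpha|}W^{|\alpha|-h(\alpha)}$ over all irreducible~$\alpha$,
by the description of these words in the proof of Proposition~\ref{prop:run}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMFR}
M.~Bousquet-Mélou, É.~Fusy, and K.~Raschel,
\emph{Plane bipolar orientations and quadrant walks},
Sém. Lothar. Combin. 81 (2020), Article B81l; arXiv:1905.04256.

\bibitem{CGHK}
F.~R.~K. Chung, R.~L. Graham, V.~E. Hoggatt, Jr., and M.~Kleiman,
\emph{The number of Baxter permutations},
J. Combin. Theory Ser.~A 24 (1978), 382--394.

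\bibitem{CY}
F.~Chyzak and K.~Yeats,
\emph{Bijections between Łukasiewicz walks and generalized tandem walks},
Electron. J. Combin. 27(2) (2020), \#P2.3; arXiv:1810.04117.
Section and theorem numbers refer to the arXiv version.

\bibitem{CEM}
J.~Courtiel, A.~Elvey Price, and I.~Marcovici,
\emph{Bijections between walks inside a triangular domain and Motzkin paths of bounded amplitude},
Electron. J. Combin. 28(2) (2021), \#P2.6; arXiv:2007.08868.

\bibitem{Eu}
S.-P. Eu,
\emph{Skew-standard tableaux with three rows},
Adv. in Appl. Math. 45 (2010), 463--469; arXiv:1002.4060.

\bibitem{EFHH}
S.-P. Eu, T.-S. Fu, J.~T. Hou, and T.-W. Hsu,
\emph{Standard Young tableaux and colored Motzkin paths},
J. Combin. Theory Ser.~A 120 (2013), 1786--1803; arXiv:1302.3012.

\bibitem{GB}
D.~Gouyou-Beauchamps,
\emph{Standard Young tableaux of height 4 and 5},
European J. Combin. 10 (1989), 69--82.

\bibitem{KMSW}
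R.~Kenyon, J.~Miller, S.~Sheffield, and D.~B. Wilson,
\emph{Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$},
Ann. Probab. 47 (2019), 1240--1269.

\bibitem{MV}
P.~Matsakis and S.~Vandervelde,
\emph{A Motzkin-inspired bijection},
J. Integer Seq. 25 (2022), Article 22.7.8.

\bibitem{Regev}
A.~Regev,
\emph{Asymptotic values for degrees associated with strips of Young diagrams},
Adv. Math. 41 (1981), 115--136.

\bibitem{West}
J.~West,
\emph{Generating trees and the Catalan and Schröder numbers},
Discrete Math. 146 (1995), 247--262.

\bibitem{Yeats}
K.~Yeats,
\emph{A bijection between certain quarter plane walks and Motzkin paths},
preprint (2014), arXiv:1412.1504.

\end{thebibliography}

\end{document}
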